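# The equality case of Karpelevič's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpelevič determined the set $\Theta_n$ of eigenvalues of $n\times n$ stochastic matrices. For every $n\ge4$ and every point of every open boundary arc, we determine all stochastic matrices that attain that point. In an irreducible matrix, one such eigenvalue determines the entire nonzero spectrum. It also forces the Markov chain, observed on a suitable set of states, to be a lazy walk on a cycle with deterministic travel times. We then describe all stochastic roots of these irreducible matrices. The proof does not assume Karpelevič's theorem and recovers his boundary equation.

## 1. Introduction

Fix $n\ge4$. Call $\lambda$ *extremal* if $\lambda\in\Theta_n$, $|\lambda|<1$, and $t\lambda\notin\Theta_n$ for all $t>1$. By Karpelevič's theorem [2], these are exactly the points of the open boundary arcs of $\Theta_n$.

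Write $\lambda=\rho e^{i\theta}$. Since $\Theta_n$ contains all roots of unity of order at most $n$, the number $\theta/2\pi$ lies strictly between two consecutive fractions with denominators at most $n$. Name them $p/q$ and $r/s$ so that $q<s$; either fraction may be the larger. Then $|qr-ps|=1$ and $q+s>n$. Put
$$d=\lfloor n/q\rfloor,\qquad D=\max(s,qd),\qquad a=2\pi p-q\theta,\qquad b=2\pi r-s\theta .$$
In Ito's form of the theorem [3, 5], $1/\lambda$ is a root of
$$P(x)=(1-\beta x^q)^d-\alpha^d x^s,\qquad \alpha=1-\beta,$$
where $\beta\in(0,1)$ is determined by
$$\operatorname{Arg}\frac{1-\beta\lambda^{-q}}{1-\beta}=\frac bd. \tag{1}$$
The polynomial $t^DP(1/t)$ is the *reduced Ito polynomial*.

### Previous results

Johnson and Paparella [4] gave one family of realising matrices for each arc. Kirkland and Šmigoc [6] studied the $n\times n$ stochastic matrices whose characteristic polynomial is a reduced Ito polynomial. They classified all of them for Types 0 and I, and the sparsest ones for Types II and III. Verbeken and Ginis [8, 9] removed the sparsity assumption. Joshi, Kirkland and Šmigoc [7] determined when a whole arc is a power of another arc, and which sparsest realisers are powers of sparsest realisers.

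These classifications have two restrictions.

* They start from the whole Ito polynomial, whereas the extremal problem prescribes one eigenvalue.
* They assume $D=n$. This holds only when an endpoint of the arc is an $n$th root of unity, so it covers at most $2n$ of the $(3/\pi^2+o(1))n^2$ arcs.

The recent proof of Karpelevič's theorem in [10] produces one specially chosen invariant polygon and does not classify the others. We remove both restrictions.

### New results

A *cycle* is a simple directed cycle in the digraph of a matrix. Its *weight* is the product of the entries along it.

An irreducible stochastic matrix has *return structure* $(q,s,d,\beta)$ if there are distinct states $o_1,\dots,o_d$ and positive integers $\ell_1,\dots,\ell_d$ with sum $s$ such that the following holds, with indices modulo $d$. The chain started at $o_i$ next visits $\{o_1,\dots,o_d\}$

* at $o_i$, after exactly $q$ steps, with probability $\beta$;
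* at $o_{i+1}$, after exactly $\ell_i$ steps, with probability $1-\beta$.

**Theorem 1.** Let $\lambda$ be extremal, and let $A$ be an irreducible stochastic matrix of order at most $n$. The following are equivalent.

(a) $\lambda$ is an eigenvalue of $A$.

(b) $\det(I-xA)=P(x)$.

(c) Every cycle has length $q$ or $s$. The $q$-cycles split into $d$ families, each of total weight $\beta$, and cycles from different families are disjoint.

(d) $A$ has return structure $(q,s,d,\beta)$.

Such a matrix has order at least $D$.

**Corollary 2.** Let $\lambda$ be extremal.

(i) An $n\times n$ stochastic matrix has eigenvalue $\lambda$ if and only if one of its recurrent classes is as in Theorem 1.

(ii) Consider a list of $n$ complex numbers of maximum modulus $1$ that contains $\lambda$. It is the spectrum of a nonnegative matrix if and only if it consists of the $D$ roots of $t^DP(1/t)$ together with the spectrum of a nonnegative matrix of order $n-D$.

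(iii) If $q\ge2$, no $n\times n$ doubly stochastic matrix has eigenvalue $\lambda$.

**Theorem 3.** Let $\lambda$ be extremal and let $c\ge2$ be an integer.

(i) $\lambda$ has a $c$th root in $\Theta_n$ if and only if $c\mid d$ and $\gcd(c,s)=1$.

Assume that these two conditions hold.

(ii) Let $B$ be stochastic of order at most $n$. Then $B^c$ is irreducible with eigenvalue $\lambda$ if and only if $B$ is irreducible with return structure $(cq,s,d/c,\beta)$.

(iii) Let $A$ be stochastic of order $D$ with eigenvalue $\lambda$. Choose positive integers $u,k$ with $uc-ks=1$. Then $A$ is invertible, and it has a stochastic $c$th root if and only if
$$R=A^u\left(\frac{I-\beta A^{-q}}{\alpha}\right)^{kd/c}$$
is entrywise nonnegative. In that case $R$ is its only stochastic $c$th root.

Part (i) is a pointwise version of the theorem on arcs in [7]. Part (iii) solves the root problem of [7] without any sparsity assumption. For example, when $n=s=5$ and $q=2$, a realiser $A$ has a stochastic square root exactly when $A^3\ge\beta A$. For irreducible realisers of order greater than $D$, part (ii) lists those that have roots, but we do not give a test in terms of $A$ alone.

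### Method and credit

The boundary-contact principle is due to Dmitriev and Dynkin [1]; we prove it by Brauer's rank-one deflation, as in [10]. Vertex replacement and projective deformation go back to Karpelevič [2]. Section 4 follows the outline of those ideas in [10], from which we also take the exchange $HS\leftrightarrow SH$ and the use of Jensen's inequality.

To reach every extremal matrix, we attach to each one an invariant, the Perron root of a tilted matrix. We simplify the matrix by finitely many operations that preserve this invariant. The invariant then recovers the cycles of the original matrix, and a counting argument locates the states $o_i$.

## 2. Preliminaries

We use the cycle expansion
$$\det(I-xM)=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\bigl(-\operatorname{wt}(C)\,x^{|C|}\bigr),$$
where $\mathcal C$ runs over all sets of pairwise disjoint cycles.

An irreducible nonnegative matrix divided by its Perron root is diagonally similar to a stochastic matrix. Also $\Theta_N\subseteq\Theta_n$ for $N\le n$. Hence, for extremal $\lambda$:

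**(E)** No irreducible nonnegative matrix of order at most $n$ with Perron root less than $1$ has eigenvalue $\lambda$.

By the Frobenius normal form, if an $n\times n$ stochastic matrix has eigenvalue $\lambda$, then so does one of its recurrent classes.

**Lemma 4.** Let $q\ne s$ and $d\le s$ be positive integers, and let $0<\beta<1$. Every matrix with return structure $(q,s,d,\beta)$ satisfies
$$\det(I-xA)=(1-\beta x^q)^d-(1-\beta)^dx^s.$$
There is such a matrix of order $\max(s,qd)$.

*Proof.* Return times are bounded and $A$ is irreducible, so the submatrix on the states other than the $o_i$ is nilpotent. The Schur complement formula gives $\det(I-xA)=\det(I-M(x))$, where $M(x)$ is the $d\times d$ matrix of first-return generating functions. It is the sum of $\beta x^qI$ and a cyclic matrix with entries $(1-\beta)x^{\ell_i}$. The formula follows.

For existence (compare [4]), choose $\ell_i\in\{\lfloor s/d\rfloor,\lceil s/d\rceil\}$ with sum $s$. These are all at most $q$ or all at least $q$. Take disjoint directed paths, the $i$th starting at $o_i$ and having $\max(q,\ell_i)$ states. Join its $q$th state to $o_i$ and its $\ell_i$th state to $o_{i+1}$. Each path has exactly one state with two outgoing edges. Give probability $\beta$ to the edge that leads back to $o_i$ in a total of $q$ steps. ∎

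For the parameters of an extremal point, $s>n-q\ge d-1$, so the lemma applies.

## 3. An invariant of realisations

Fix an extremal $\lambda$. A *realisation* is a pair $(A,z)$, where $A$ is irreducible and stochastic of order at most $n$, $z\neq0$, and $Az=\lambda z$.

The polygon $K=\operatorname{conv}\{z_j\}$ satisfies $\lambda K\subseteq K$. Since $\lambda$ is nonreal, the orbit of a nonzero point lies in no closed half-plane bounded by a line through $0$. Thus $0\in\operatorname{int}K$.

**Lemma 5.** Let $(A,z)$ be a realisation of order $N$.

(i) Every $\lambda z_i$ lies on $\partial K$.

(ii) If $k\ge1$ and $\lambda^{k+1}z_i\in\operatorname{int}K$, then $N+k>n$.

*Proof.* (i) If $\lambda z_i$ is interior, we may replace row $i$ by a strictly positive row and still have a realisation. Let $\pi>0$ be the stationary vector of this new matrix $A$. Then $\pi^Tz=0$. For small $\varepsilon>0$, the matrix $A-\varepsilon e_i\pi^T$ is nonnegative and irreducible and has eigenvalue $\lambda$. Its left eigenvector $\pi$ shows that its Perron root is $1-\varepsilon\pi_i$. This contradicts (E).

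(ii) Add a directed path of $k$ new states with values $\lambda z_i,\dots,\lambda^kz_i$. Send half of the mass of row $i$ to the first new state. Give the last a row expressing $\lambda^{k+1}z_i$ as a convex combination of the old values. If $N+k\le n$, this is a realisation violating (i). ∎

If a boundary point is a convex combination of points of $K$ with positive weights, then all those points lie in the smallest face containing it. Hence, whenever $A_{ij}>0$, the points $\lambda z_i$ and $z_j$ lie on a common side. In particular, all $z_j$ lie on $\partial K$. For three points on a common side,
$$\operatorname{Arg}(x/y)+\operatorname{Arg}(y/y')=\operatorname{Arg}(x/y'). \tag{2}$$

Define the *slip* of an edge by $\sigma_{ij}=\operatorname{Arg}\bigl(z_j/(\lambda z_i)\bigr)$. Along a closed walk of length $\ell$, the slips sum to $2\pi\nu-\ell\theta$ for an integer $\nu$, the *winding number*. For real $\tau$, put
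$$A(\tau)=(A_{ij}e^{\tau\sigma_{ij}}),$$
and let $\Lambda_A(\tau)$ be the Perron root of $A(\tau)$. Two realisations are *equivalent* if they have the same function $\Lambda$.

We use the standard fact that
$$\lim_{\tau\to+\infty}\frac{\log\Lambda_A(\tau)}{\tau}=\max_{\text{cycles}}\Bigl(\frac{2\pi\nu}{\ell}-\theta\Bigr), \tag{3}$$
and that the limit as $\tau\to-\infty$ is the corresponding minimum. A single cycle gives one inequality, and decomposing closed walks into cycles gives the other.

A realisation is *polygonal* if its coordinates list the vertices of $K$ once each. By Lemma 5, its matrix is then determined by the list of vertices.

**Lemma 6.**

(i) Every realisation is equivalent to a polygonal one with the same polygon.

(ii) Let $(A,v)$ be polygonal. Let $U\subset K$ have at most $n$ points, with $\lambda K\subseteq\operatorname{conv}U$. Then some subset of $U$ is the list of coordinates of an equivalent realisation.

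*Proof.* (i) Let $v$ list the vertices of $K$. Write $z=\Phi v$ and $\lambda v=\hat Av$, with $\Phi$ and $\hat A$ row-stochastic. Row $i$ of $A\Phi$ and row $i$ of $\Phi\hat A$ both express the boundary point $\lambda z_i$ as a convex combination of vertices. Such an expression is unique, so $A\Phi=\Phi\hat A$.

If $z_i=v_k$ and $z_j=v_l$, then $(\hat A^m)_{kl}=(A^m\Phi)_{il}\ge(A^m)_{ij}$. Thus $\hat A$ is irreducible.

Put $\Phi(\tau)_{jk}=\Phi_{jk}e^{\tau\operatorname{Arg}(v_k/z_j)}$. All points used in row $i$ of either product lie on a common side with $\lambda z_i$. So (2) gives $A(\tau)\Phi(\tau)=\Phi(\tau)\hat A(\tau)$. Applying this to a Perron vector of $\hat A(\tau)$ shows that the Perron roots agree.

(ii) List $U$ as a vector $u$. Write $\lambda v=Hu$ and $u=Sv$, with $H$ and $S$ row-stochastic, and delete the points corresponding to zero columns of $H$. By uniqueness, $HS=A$.

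The matrix $A'=SH$ satisfies $A'u=\lambda u$. It is irreducible because $(A')^{m+1}=SA^mH$. Thus Lemma 5 applies to $(A',u)$.

Multiply $H_{ik}$ by $e^{\tau\operatorname{Arg}(u_k/(\lambda v_i))}$ and $S_{kj}$ by $e^{\tau\operatorname{Arg}(v_j/u_k)}$. Applying (2) in the two polygons gives $H(\tau)S(\tau)=A(\tau)$ and $S(\tau)H(\tau)=A'(\tau)$. These matrices have the same spectral radius. ∎

## 4. Reduction to a model

**Proposition 7.** Equation (1) has a unique solution $\beta\in(0,1)$. Every realisation is equivalent to one whose only cycles are:

* $d$ disjoint cycles of length $q$, winding number $p$ and weight $\beta$;
* one cycle of length $s$, winding number $r$ and weight $\alpha^d$, which meets all the others.

The statement is unchanged by complex conjugation, which negates all arguments, slips and winding numbers.

*Proof.* In the given equivalence class, choose a polygonal realisation with the least number $V$ of vertices. Label the vertices counterclockwise as $v_j$, $j\in\mathbb Z$, with period $V$. Choose increasing arguments $\vartheta_j$ with $\vartheta_{j+V}=\vartheta_j+2\pi$. Assign to $\lambda v_i$ the argument $\vartheta_i+\theta$. *Side $j$* is $[v_{j-1},v_j]$.

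### Step 1. Matching images with vertices

Let $i^-$ be the largest $j$ with $\vartheta_j\le\vartheta_i+\theta$. Let $i^+$ be the smallest $j$ with $\vartheta_j\ge\vartheta_i+\theta$.

We claim that $k^--i^+\le k-i$ whenever $i\le k<i+V$. Otherwise the closed boundary arc from $\lambda v_i$ to $\lambda v_k$ contains more than $k-i+1$ vertices. Replace those vertices by $\lambda v_i,\dots,\lambda v_k$. The new hull contains the complementary boundary arc, and hence all the $\lambda v_l$. By Lemma 6, this contradicts the minimality of $V$.

By periodicity, $\max_k(k^--k)\le\min_i(i^+-i)$. Choose an integer $\kappa$ between these two numbers and put
$$w_j=\lambda v_{j-\kappa}.$$
Then:

**(M)** Each $w_j$ equals $v_j$ or lies strictly inside side $j$ or side $j+1$. Its assigned argument lies in $(\vartheta_{j-1},\vartheta_{j+1})$.

Let $\eta_j=\vartheta_{j-\kappa}+\theta-\vartheta_j$. On every orbit of $j\mapsto j+\kappa$ in $\mathbb Z_V$, the mean of $\eta_j$ is $\theta-2\pi\kappa/V\ne0$. Conjugating if necessary, assume that this number is negative. Then every orbit meets
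$$Z=\{j\in\mathbb Z_V:\eta_j<0\}.$$

Consider all equivalent polygonal realisations satisfying (M) with this $V$ and $\kappa$. Among them, first minimise the number of nonzero $\eta_j$. Then minimise the number of *runs* of $Z$, meaning its maximal cyclic intervals.

### Step 2. Collecting the nonzero offsets into one run

Suppose $j\in Z$ and $j+1\notin Z$. Then $\kappa\not\equiv0\pmod V$, since every orbit meets $Z$.

Replace $v_j$ by $w_j$. The open boundary arc from $w_j$ to $v_{j+1}$ contains no $w_l$, so the new polygon $K'$ contains $\lambda K$. By Lemma 6 and the minimality of $V$, its vertices form an equivalent polygonal realisation.

Only one image changes: $w_{j+\kappa}$ is replaced by $\lambda w_j$, which lies strictly between $w_{j+\kappa-1}$ and $w_{j+\kappa}$. By Lemma 5, the segment between these two points lies in a side of $K'$. The old images still satisfy (M) relative to $K'$, so this must be side $j+\kappa$.

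Thus the new realisation satisfies (M), with $\eta_j=0$ and $\eta_{j+\kappa}<0$. All other offsets are unchanged. The number of nonzero offsets cannot decrease, so we obtain the following rule.

**(R)** If $j\in Z$ and $j+1\notin Z$, then $\eta_{j+\kappa}=0$ and $j+\kappa-1\notin Z\setminus\{j\}$. We may move the element $j$ of $Z$ to $j+\kappa$, and the rule applies again afterwards.

Suppose $Z\neq\mathbb Z_V$, and let $J$ be a run. Moving its elements from last to first translates $J$ by $\kappa$. The number of runs cannot decrease, so $J+\kappa$ is again a run, and we can repeat. Therefore no translate $J+i\kappa$ contains any of the other nonzero offsets, or is adjacent to an element of $Z\setminus J$.

These translates cover $\mathbb Z_V$. Otherwise some whole orbit would be uncovered and adjacent to a covered orbit, which is impossible because it meets $Z$. Hence there are no nonzero offsets outside $J$.

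After relabelling, in all cases $Z=\{1,\dots,m\}$ with $1\le m\le V$. For $j\in Z$, the point $w_j$ lies strictly inside side $j$. For $j\notin Z$, we have $w_j=v_j$.

### Step 3. The return map

For $j\in Z$, let $t_j\ge1$ be least such that $T(j):=j+t_j\kappa\in Z$. Then $T$ permutes $Z$. The *towers*
$$\{v_j,\lambda v_j,\dots,\lambda^{t_j-1}v_j\},\qquad j\in Z,$$
partition the vertices, and $\lambda^{t_j}v_j=w_{T(j)}$.

The vertex $v_0$ lies in the tower of $v_m$. This is clear if $m=1$ or $m=V$. Otherwise use (R) to move the single element $m$ repeatedly. It can always move unless it is at $0$, and (R) forbids it to land on any of $1,\dots,m$. So it reaches $0$ before returning to $Z$. Write
$$v_0=\lambda^ev_m,\qquad 0\le e<t_m,\qquad k=t_m-e.$$

If $j<m$, the orbit of $j$ avoids $\{0,\dots,m\}$ at times strictly between $0$ and $t_j$. So the orbit of $j+1$ avoids $Z$ at those times. Consequently,
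$$j<m,\ T(j)\ne m\quad\Longrightarrow\quad t_{j+1}=t_j,\quad T(j+1)=T(j)+1. \tag{4}$$
Since $T$ is a permutation, $T(j)\equiv j+\Delta\pmod m$ for some $0\le\Delta<m$.

The same argument for the pair $0,1$ gives
$$\lambda^kv_0=w_{T(m)},\qquad \lambda^kv_1=w_{T(m)+1}, \tag{5}$$
with subscripts modulo $V$. In particular, $t_1=k$ if $\Delta\ge1$.

The first point in (5) is strictly inside a side that does not contain the second. Thus $\lambda^kw_1\in\operatorname{int}K$, and Lemma 5(ii) gives
$$V+k>n. \tag{6}$$

### Step 4. The shift $\Delta$ is $0$ or $1$

Suppose $2\le\Delta\le m-1$. Then $V\ge4$: otherwise $V=m=3$ and $k=1$, contrary to (6).

We may move any of $v_1,\dots,v_{m-1}$ slightly, carrying its tower along. Moving $v_j$ in this way changes no other endpoint of sides $1,\dots,m$. Among $w_1,\dots,w_m$, it changes only $w_{T(j)}$.

It suffices to find a small motion that puts one of $w_1,\dots,w_m$ strictly inside the new polygon and keeps each of the others on its side. The positive matrix entries can then be kept positive, giving a realisation that contradicts Lemma 5.

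*Supporting lines.* For $1\le j<m$, take a nonzero real affine function that is nonnegative on $K$ and vanishes on side $T(j)$. Compose it with multiplication by $\lambda^{t_j}$, and call the result $g_j$. Then $g_j\ge0$ on $K$ and $g_j(v_j)=0$.

In fact $v_j$ is the only zero of $g_j$ on $K$. Otherwise $g_j$ vanishes on a side at $v_j$, and we can move $v_j$ so as to lengthen that side. Since $T(j)\notin\{j,j+1\}$, the point $w_{T(j)}$ stays on its side. The image on the other side at $v_j$ becomes interior, a contradiction.

*A symmetry.* By (5), multiplication by $\lambda^{t_1}$ sends $v_0,v_1$ to $w_\Delta,w_{\Delta+1}$. By (4), multiplication by $\lambda^{t_{m-1}}$ sends $v_m,v_{m-1}$ to $w_\Delta,w_{\Delta-1}$. Hence listing $v_0,\dots,v_m$ in reverse order preserves the properties used below and replaces $\Delta$ by $m+1-\Delta$. We may therefore assume $2\Delta\le m+1$. Since $V\ge4$, the vertices $v_0,\dots,v_{\Delta+1}$ are distinct.

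*The motion.* Put $y_j=w_j$ for $2\le j\le\Delta$, and $y_{\Delta+1}=v_{\Delta+1}$. Set
$$v_1^\varepsilon=(1+\varepsilon)v_1-\varepsilon v_0.$$
For $j=2,\dots,\Delta$, let $v_j^\varepsilon$ be the point where the line through $v_{j-1}^\varepsilon$ and $y_j$ meets $\{g_j=0\}$. Keep $v_{\Delta+1},\dots,v_m$ fixed.

Because $2\Delta\le m+1$, the points $w_2,\dots,w_\Delta$ are fixed. They remain on their sides by construction. Sides $1$ and $\Delta+2,\dots,m$ keep their lines, and their images remain on those lines. It remains to examine
$$w_{\Delta+1}^\varepsilon=(1+\varepsilon)w_{\Delta+1}-\varepsilon w_\Delta .$$

The new side $2$ is the zero line of
$$x\longmapsto\pm\det(w_2-v_1^\varepsilon,\ x-w_2)=(1+\varepsilon)F_2(x)-\varepsilon G_2(x).$$
Here $F_2$ and $G_2$ are the same expression with $v_1$ and $v_0$, respectively, in place of $v_1^\varepsilon$. Choose the sign so that $F_2\ge0$ on $K$. The function $G_2$ vanishes at $v_0$ and $w_2$, and $G_2(v_1)=-F_2(v_0)<0$. Hence, for $j=2$,
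$$G_j(w_j)=0,\qquad G_j(v_j)>0,\qquad G_j(y_{j+1})>0. \tag{7}$$

For $2\le j\le\Delta$, define a linear operator on affine functions by
$$\mathcal R_jF=\frac{F(y_{j+1})}{g_j(y_{j+1})}\,g_j-F.$$
Put $F_{j+1}=\mathcal R_jF_j$ and $G_{j+1}=\mathcal R_jG_j$. Inductively, $(1+\varepsilon)F_{j+1}-\varepsilon G_{j+1}$ vanishes at $v_j^\varepsilon$ and $y_{j+1}$. Also $F_{j+1}$ vanishes on side $j+1$ and is positive at $w_j$. So, for small $\varepsilon$, this combination defines the new side $j+1$ and is positive on its inner side.

From (7) we get
$$G_{j+1}(w_j)>0,\qquad G_{j+1}(v_j)<0,\qquad G_{j+1}(y_{j+1})=0.$$
If $j<\Delta$, the zero line of $G_{j+1}$ therefore cuts off just the corner $v_j$, and (7) holds for $j+1$.

Write $F=F_{\Delta+1}$ and $G=G_{\Delta+1}$. We have shown that $G(w_\Delta)>0$. Since $F(w_{\Delta+1})=0$,
$$\bigl((1+\varepsilon)F-\varepsilon G\bigr)(w_{\Delta+1}^\varepsilon)
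=-\varepsilon(1+\varepsilon)\bigl(F(w_\Delta)+G(w_{\Delta+1})\bigr)+\varepsilon^2G(w_\Delta).$$
This is positive for all small nonzero $\varepsilon$ of a suitable sign. Then $w_{\Delta+1}^\varepsilon$ is interior, the required contradiction.

### Step 5. Identifying the cycles

For $j\in Z$, the state with image $w_j$ has two successors, $v_{j-1}$ and $v_j$. Call it a *branching state*. All other states have one successor, and every cycle contains a branching state.

Each step advances the index by $\kappa$, except that choosing $v_{j-1}$ advances it by $\kappa-1$. The winding number of a cycle is its total advance divided by $V$.

*Case $\Delta=1$ or $m=1$.* Here $\lambda^kv_{j-1}=w_j$ for all $j\in Z$. Choosing $v_{j-1}$ closes a *local cycle* of length $q'=k$. Always choosing $v_j$ gives a *through cycle* of length $s'=V$. Their winding numbers satisfy $p'V=q'\kappa-1$ and $r'=\kappa$.

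*Case $\Delta=0$ and $m\ge2$.* All $t_j$ have a common value $q'$, and $V=mq'$. Choosing $v_j$ closes a local cycle of length $q'$. Always choosing $v_{j-1}$ gives a through cycle of length $s'=V-e$. Now $p'V=q'\kappa$ and $r'V=s'\kappa-m$.

In both cases the only cycles are $m$ disjoint local cycles and the through cycle. Moreover,
$$|q'r'-p's'|=1,\qquad q'+s'=V+k>n.$$
The two edges at a branching state have slips of opposite signs, and all other slips vanish. So $\theta/2\pi$ lies between $p'/q'$ and $r'/s'$. These are therefore its neighbours among fractions with denominators at most $n$.

If $m\ge2$, then $q'<s'$. If $m=1$, the two cycles play symmetric roles, and we call the shorter one local. Hence $(q',p',s',r')=(q,p,s,r)$ and $m\le d$.

### Step 6. Identifying the weights

Let $\beta_j\in(0,1)$ be the weight of the $j$th local cycle. Conjugating if necessary, assume $b>0$. Put $X=\lambda^{-q}$. Then $\operatorname{Arg}X=a\in(-\pi,0)$, since $a$ is the slip of a single edge.

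One endpoint of side $j$ is $Xw_j$. The other is $\zeta(\beta_j)w_j$, where
$$\zeta(t)=\frac{1-tX}{1-t}=1+\frac{t}{1-t}(1-X).$$
Going round the through cycle gives
$$\prod_j\zeta(\beta_j)=\lambda^{-s},\qquad \sum_j\operatorname{Arg}\zeta(\beta_j)=b.$$

Let $\gamma=\operatorname{Arg}(1-X)\in(0,\pi)$. As $t$ runs through $[0,1)$, the angle $u=\operatorname{Arg}\zeta(t)$ increases through $[0,\gamma)$. By the sine rule,
$$\log|\zeta(t)|=\psi(u):=\log\frac{\sin\gamma}{\sin(\gamma-u)}.$$
The function $\psi$ is strictly convex and $\psi(0)=0$. Append $d-m$ zeros to the $m$ positive angles. Jensen's inequality gives
$$-s\log\rho\ \ge\ d\,\psi(b/d), \tag{8}$$
with equality only if $m=d$ and all $\beta_j$ are equal.

Suppose (8) is strict. Increase $\rho$ towards $1$ with $\theta$ fixed, so that $\gamma$ varies continuously. If $\gamma$ reaches $b/d$, the right side tends to $+\infty$. If it does not, then at $\rho=1$ we have $\gamma=(\pi-|a|)/2<\pi/2$, so the right side is positive and the left side is zero.

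In either case equality holds at some radius $\rho'\in(\rho,1)$. Put $\lambda'=\rho'e^{i\theta}$ and define $\beta'$ by (1) for $\lambda'$. Then
$$(1-\beta'\lambda'^{-q})^d=(1-\beta')^d\lambda'^{-s}.$$
By Lemma 4, $\lambda'\in\Theta_n$, contradicting extremality.

Thus $m=d$, and every $\beta_j$ is the unique solution of (1). ∎

**Remark.** The identity $1=\beta X+\alpha\zeta(\beta)$ now gives
$$\rho^{s/d}\sin|a|+\rho^q\sin(|b|/d)=\sin(|a|+|b|/d).$$
The left side increases with $\rho$, so this equation determines $\rho$. It is the radial form of Karpelevič's theorem [5, 10].

## 5. Proof of Theorem 1

By Proposition 7 and the cycle expansion, $P(1/\lambda)=0$. So (b) implies (a). Lemma 4 shows that (d) implies (b).

Assume (c). Since $n<(d+1)q$, each family covers fewer than $2q$ states, so any two of its cycles meet. Since $q+s>n$, an $s$-cycle meets every other cycle. The cycle expansion therefore has the form $(1-\beta x^q)^d-\omega x^s$. Setting $x=1$ gives $\omega=\alpha^d$, which proves (b).

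Now assume (a). We prove (c) and (d). Conjugating if necessary, take $qr-ps=1$.

### The determinant

By Proposition 7 and (3), every cycle of $A$ satisfies
$$p/q\le\nu/\ell\le r/s.$$
Since $\ell\le n$, one of the two inequalities is an equality. Call the cycle *short* if $(\ell,\nu)$ is a multiple of $(q,p)$, and *long* if $(\ell,\nu)=(s,r)$. These are the only possibilities, because $2s>n$. A long cycle meets every other cycle.

Put $X=x^qe^{\tau a}$ and $Y=x^se^{\tau b}$. Then
$$\det(I-xA(\tau))=Q(X)-\omega Y.$$
Here $Q$ is the polynomial contributed by the short cycles, $Q(0)=1$, and $\omega$ is the total weight of the long cycles.

At $x=1/\Lambda_A(\tau)$ this determinant vanishes. So does the determinant $(1-\beta X)^d-\alpha^dY$ of the equivalent model. At these points, therefore,
$$Q(X)=\omega\alpha^{-d}(1-\beta X)^d.$$
The continuous function $X$ of $\tau$ is not constant. Otherwise $Y$ would also be constant, whereas $X^s/Y^q=e^{-2\pi\tau}$. Hence the last display is a polynomial identity, and
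$$Q(X)=(1-\beta X)^d,\qquad \omega=\alpha^d. \tag{9}$$

### Levels

Choose arguments $\vartheta_j$ of the $z_j$. On each edge put
$$\nu_{ij}=\frac{\vartheta_i+\theta+\sigma_{ij}-\vartheta_j}{2\pi}\in\mathbb Z,\qquad
h_{ij}=q\nu_{ij}-p,\qquad h'_{ij}=r-s\nu_{ij}.$$
The sums of $(h,h')$ are $(0,\ell/q)$ on a short cycle and $(1,0)$ on a long cycle.

Let $\delta(j)$ be the least $h$-sum of a walk from a fixed state to $j$. Replace $h_{ij}$ by $h_{ij}+\delta(i)-\delta(j)$, and treat $h'$ in the same way. The labels are now nonnegative integers, with unchanged cycle sums.

The function $1-sh-qh'$ sums to zero on every cycle. By irreducibility, there is an integer *level* $L(j)$ such that
$$L(j)-L(i)=1-sh_{ij}-qh'_{ij} \tag{10}$$
on every edge.

Keep only the entries of $A$ on edges with $h=0$. The cycles of this matrix are exactly the short cycles. By (9), its spectral radius is $\beta^{1/q}$, with algebraic multiplicity $d$. By the Perron–Frobenius theorem, it has $d$ strong components $\Gamma_1,\dots,\Gamma_d$ with that Perron root.

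Each component containing a cycle has at least $q$ states, and $n<(d+1)q$. So there are no further such components, and each $\Gamma_i$ has fewer than $2q$ states. Its cycles consequently have length $q$ and meet pairwise. Its Perron root then shows that their total weight is $\beta$.

This proves (c). Since $\omega>0$, a long cycle exists, and the order of $A$ is at least $D$.

### A common state

We show that each $\Gamma=\Gamma_i$ contains a state lying on all its cycles and on all long cycles. We need three consequences of (10).

1. A short cycle has exactly one edge with $h'=1$, so it occupies $q$ consecutive levels.
2. A long cycle has exactly one edge with $h=1$. Deleting that edge leaves a path through $s$ consecutive levels, with $h=0$ throughout. This path meets the strong component $\Gamma$ in a subpath.
3. The levels occurring in $\Gamma$ form an interval, because an edge raises the level by at most $1$.

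Divide $\Gamma$ into $q$ classes according to level modulo $q$. Every cycle of $\Gamma$ meets every class.

Suppose first that every long cycle has at least $q$ states in $\Gamma$. Then every long cycle also meets every class. Since $|\Gamma|<2q$, some class is a single state, and that state has the required property.

Otherwise fix a long cycle $C$ with fewer than $q$ states in $\Gamma$. It meets each class at most once. Suppose that no state has the required property. We assign to each class a state outside $C$.

If the class has a state outside $C$, choose one. If not, the class is a single state $v\in C$, which lies on every cycle of $\Gamma$. Some long cycle therefore misses $v$. Choose its state $v'$ with $L(v')\equiv L(v)\pmod s$. Then $v'\notin C$.

Also $v'\notin\Gamma$. Indeed, either $L(v')=L(v)$ or $|L(v')-L(v)|\ge s>q$. If $v'$ were in $\Gamma$, then in either case, using fact 3, the class of $v$ would have a second state.

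Distinct states of $C$ have distinct levels modulo $s$, so all the assigned states are distinct. This gives $q$ states outside $C$, contradicting $q+s>n$.

### The return structure

Choose a common state $o_i$ in each $\Gamma_i$. Number these marked states in their order along a fixed long cycle $C$, and let $\ell_i$ be the distance from $o_i$ to $o_{i+1}$ along $C$. When $d=1$, take $\ell_1=s$. Every cycle contains a marked state.

An *excursion* is a walk between successive visits to the marked states. An excursion from $o_i$ to itself is a cycle. If $d=1$, this already proves (d). If $d\ge2$, these excursions are exactly the cycles of $\Gamma_i$, so they have length $q$ and total probability $\beta$.

Consider an excursion from $o_i$ to $o_j$ with $j\ne i$, and close it along $C$. The resulting closed walk visits each marked state at most once. Decompose it into cycles. They cannot all be short, since $o_i$ and $o_j$ lie in different components. So one is long. It uses all the marked states, leaving none for any further cycle.

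The closed walk is therefore itself a long cycle. This forces $j=i+1$, and the excursion has length $\ell_i$. Thus (d) holds. ∎

### Proof of Corollary 2

Part (i) follows from (E) and Theorem 1.

For (ii), take a nonnegative matrix with the given spectrum. By (E), $\lambda$ belongs to an irreducible diagonal block with Perron root $1$. This block is similar to an irreducible stochastic matrix. By Theorem 1, its spectrum consists of the $D$ Ito roots and zeros. Those extra zeros, together with the other diagonal blocks, give the spectrum of a nonnegative matrix of order $n-D$. The converse follows from Lemma 4 by taking a direct sum.

For (iii), the recurrent class in (i) would itself be doubly stochastic. By Birkhoff's theorem, every edge would lie in a spanning union of disjoint cycles. Such a union is either one long cycle or consists of short cycles. Since $q\nmid s$, only one of these two kinds can span. Then $h'$ vanishes on every edge, or $h$ does. This is impossible, because both short and long cycles exist. ∎

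## 6. Proof of Theorem 3

We first record an identity. Suppose $\gcd(c,s)=1$ and $B$ has return structure $(cq,s,d',\beta')$. Lemma 4 and the factorisation
$$\det(I-x^cB^c)=\prod_{\xi^c=1}\det(I-\xi xB)$$
give
$$\det(I-xB^c)=(1-\beta'x^q)^{cd'}-(1-\beta')^{cd'}x^s. \tag{11}$$
Such a $B$ is primitive, since $\gcd(cq,s)=1$, so $B^c$ is irreducible. Take $d'=d/c$ and $\beta'=\beta$. Lemma 4 supplies such a $B$ of order $D\le n$. This proves sufficiency in (i) and (ii).

For necessity, let $\mu\in\Theta_n$ satisfy $\mu^c=\lambda$. Since $\Theta_n$ is closed under taking powers, $\mu$ is extremal. Denote its parameters by hats, and choose arguments so that $\theta=c\hat\theta$.

Let $(B,z)$ be any realisation of $\mu$. By Theorem 1, $B$ is primitive. Hence $(A,z)$, with $A=B^c$, is a realisation of $\lambda$.

For a walk $i_0,\dots,i_c$ in $B$, each point $\mu^{c-l}z_{i_l}\in K$ occurs with positive weight in a convex representation of the boundary point $\lambda z_{i_0}$. All these points therefore lie on one side. By (2), $A(\tau)=B(\tau)^c$. Now (3) gives
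$$\left\{\frac pq,\frac rs\right\}=\left\{\frac{c\hat p}{\hat q},\frac{c\hat r}{\hat s}\right\}.$$
Taking differences gives $\hat q\hat s=cqs$. Also $s$ divides $\hat q$ or $\hat s$. Since $2s>n$, it equals that denominator. Thus
$$\{\hat q,\hat s\}=\{cq,s\},\qquad \gcd(c,s)=1.$$

By Theorem 1, $B$ has return structure $(cq,s,d',\beta')$ for some $d',\beta'$. In the case $\hat q=s$, this uses $\hat d=1$, which allows the two return times to be interchanged.

By Theorem 1 again, (11) equals $P(x)$. If $q\ge2$, compare the terms whose exponents are divisible by $q$. If $q=1$, then $s=n\ge4$; compare the coefficients of $x$ and $x^2$. Either comparison gives $cd'=d$ and $\beta'=\beta$. This proves necessity in (i). It also proves necessity in (ii), since irreducibility of $B^c$ implies irreducibility of $B$.

For (iii), the conditions in (i) exclude $q=1$, where $d=s=n$. So $qd\ne s$ and $\deg P=D$. The recurrent class of $A$ carrying $\lambda$ has at least $D$ states, so $A$ is irreducible. Hence $\det(I-xA)=P(x)$, and $A$ is invertible. Put
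$$W=\left(\frac{I-\beta A^{-q}}{\alpha}\right)^{d/c}.$$
The Cayley–Hamilton theorem gives $W^c=A^{-s}$. Therefore $R=A^uW^k$ satisfies
$$R^c=A^{uc-ks}=A,\qquad R\mathbf 1=\mathbf 1.$$
If $R\ge0$, it is a stochastic $c$th root.

Conversely, let $B$ be any stochastic $c$th root of $A$. By (ii), Lemma 4 and the Cayley–Hamilton theorem, $B^{-s}=W$. Hence
$$B=B^{uc-ks}=A^uW^k=R. \qquad ∎$$
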